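\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\bsu}{{\boldsymbol{u}}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\tP}{\tilde P}
\newcommand{\tN}{\tilde N}
\newcommand{\V}{\mathsf{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}

\title{A direct proof of the Garsia--Haiman--Tesler identity\\
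for generalized Macdonald functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgine, Cassia and Stoyan extended the Garsia--Haiman--Tesler identity to
generalized Macdonald functions of any level, assuming a conjectural formula for
the framing operator. We give a short unconditional proof of their identity, and
we prove the conjecture. The argument rests on the explicit form of two Drinfeld
currents and on the fact that the generalized Macdonald operator has simple
spectrum. The $e_1$-Pieri rule comes out of the proof instead of going into it,
so the matrix elements of the Mukad\'e operator are not needed. The same method
gives the five-term relation in a few lines.
\end{abstract}

\section{Introduction}

Generalized Macdonald functions $P_\bl$ were defined in \cite{AFHKSY} as the
eigenvectors of a zero mode of the quantum toroidal $\gl(1)$ algebra on a tensor
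product of $r$ Fock modules. At level $r=1$ they are Macdonald's functions. Much
of the theory of the latter is contained in an identity of Garsia, Haiman and
Tesler (GHT) \cite{GHT}, which turns each Macdonald function into a plethystic
exponential by means of a single operator.

Bourgine, Cassia and Stoyan \cite{BCS} found the form of this identity at level
$r$. Their derivation starts from a Pieri rule, which they extract from the
theorem of Fukuda, Ohkubo and Shiraishi on the Mukad\'e operator \cite{FOS}. It
goes on to use Miki's automorphism, an extension of the algebra by framing
operators, and intertwiners attached to $T_N$ diagrams. The outcome is
conditional on \cite[Conjecture~3.1]{BCS}, of which we know no earlier proof for
$r>1$. The argument below uses none of these tools.

\paragraph{Main results.}
The main result, Theorem~\ref{thm:GHT}, is the identity
\[
 \V\tP_\bl=W_\bl
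\]
for every level $r$ and every $r$-tuple of partitions $\bl$. Here $\tP_\bl$ is a
rescaling of $P_\bl$, while $\V$ and $W_\bl$ are the GHT operator and the
generalized Whittaker vector of \cite{BCS}. We also prove the three families of
relations that accompany the identity in \cite[\S4.2.3]{BCS}. The proof has three
steps.
\begin{enumerate}
\item One double commutator shows that multiplication by $p_1$ adds exactly one
box to $\bl$. We do not compute the coefficients, since the framing operator
$\nabla$ can be controlled without them.
\item We compute $\nabla$ on an exponential in the last alphabet times an
\emph{arbitrary} function of the other alphabets (Theorem~\ref{thm:framing}).
In this stronger form the conjecture follows from simplicity of the spectrum.
\item Both $\V\tP_\bl$ and $W_\bl$ satisfy a one-box recursion, so they are
proportional. Setting the first alphabet to zero shows that they are equal.
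\end{enumerate}
The two recursions must then have the same coefficients, and this is the Pieri
rule. The five-term relation (Theorem~\ref{thm:five}) needs only the first step.

\paragraph{Earlier work.}
The formulas for the Pieri rules, the GHT identity and the five-term relation at
level $r$ are due to \cite{BCS}, as is the idea of comparing two recursions by
means of exchange relations for $\V$. At level one, the conjugation formulas for
$\nabla$ go back to \cite{GHT}. The action of translations and exponentials on
the modes of the current is used as in \cite{GHT,GM}. The five-term relation is
due to Garsia and Mellit \cite{GM} at level one, and a universal version was
proposed in \cite{Z2}. The residue computation in Section~\ref{sec:W} is of the
kind used for the vertex operators of \cite{AFS}. Obtaining Pieri rules from a
GHT identity is the order followed for wreath Macdonald polynomials; see
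\cite{RW} and the discussion in \cite[\S5]{BCS}.

The remaining main result of \cite{BCS} is the factorization of the kernel,
conjectured in \cite{Z1}. A direct proof was given by Yuan, Chen, Wang and Zhang
\cite[Lemma~4.1]{YCWZ}, and we do not improve on it. We include their argument
because we use the kernel for the dual Pieri rule.

\paragraph{Organization.}
Section~\ref{sec:alg} introduces the currents. Section~\ref{sec:gmp} contains the
first two steps and the kernel. Section~\ref{sec:GHT} proves the GHT identity,
the Pieri rules and the five-term relation. A partial fraction expansion for
Nekrasov factors is checked in Appendix~\ref{app}.

\paragraph{Plethystic notation.}
We work over $\K=\mathbb Q(q,t,u_1,\dots,u_r)$, so the identities also hold for
generic complex parameters. Put
\[
 q_1=t^{-1},\qquad q_2=q,\qquad q_3=t/q,\qquad m=(1-q_1)(1-q_2).
\]
Square brackets denote plethystic substitution, in which every parameter $v$
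obeys $p_k[v]=v^k$. We write $\Exp[E]=\exp\sum_{k>0}p_k[E]/k$, so that
$\Exp[-v]=1-v$. The symbol $\vee$ inverts $q$, $t$ and all the $u_\al$; for
example $m^\vee=q_3m$.

\paragraph{Partitions.}
A box $s=(i,j)$ has content $\chi_s=q_1^{i-1}q_2^{j-1}$. As a box of the
component $\la^{(\al)}$ of $\bl=(\la^{(1)},\dots,\la^{(r)})$ it has colour $\al$
and weight $\zeta_s=u_\al\chi_s$. Distinct boxes have distinct weights. With
$A(\bl)$ and $R(\bl)$ the sets of addable and removable boxes, put
\[
 \xi_\bl=\sum_\al u_\al-m\sum_{s\in\bl}\zeta_s
 =\sum_{s\in A(\bl)}\zeta_s-q_3^{-1}\sum_{s\in R(\bl)}\zeta_s .
\]
The $\xi_\bl$ are pairwise distinct. A single partition $\la$ is treated as the
case $r=1$, $u_1=1$.

\paragraph{Useful functions.}
Let
\[
 \CY_\bl(z)=\Exp[-\xi_\bl/z]
 =\frac{\prod_{s\in A(\bl)}(1-\zeta_s/z)}{\prod_{s\in R(\bl)}(1-\zeta_s/(q_3z))}
 =\prod_\al\CY_{\la^{(\al)}}(z/u_\al),\qquad
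 \Psi_\la(z)=\frac{\CY_\la(z/q_3)}{\CY_\la(z)},
\]
\[
 r_\la(s)=\Res_{z=\chi_s}\frac1{z\CY_\la(z)}\quad(s\in A(\la)),\qquad
 r^*_\la(s)=\Res_{z=\chi_s}\frac{\CY_\la(z/q_3)}{z}\quad(s\in R(\la)).
\]
For an addable, respectively removable, box $s$ of colour $\al$, define the
nonzero scalars
\[
 c_\bl(s)=r_{\la^{(\al)}}(s)\prod_{\be>\al}\Psi_{\la^{(\be)}}(\zeta_s/u_\be),\qquad
 c^*_\bl(s)=r^*_{\la^{(\al)}}(s)\prod_{\be<\al}\Psi_{\la^{(\be)}}(\zeta_s/u_\be).
\]
The rational function $S(z)=\Exp[mz]=\frac{(1-q_1z)(1-q_2z)}{(1-z)(1-q_1q_2z)}$
satisfies $S(z)=S(q_3/z)$.

\paragraph{Ordinary Macdonald functions.}
Apart from the product formula \eqref{eq:armleg} for the Nekrasov factor, we
quote only the following facts about the monic Macdonald functions $P_\la$.
\begin{enumerate}
\item[(M1)] Let $\eta_0f$ be the constant term in $z$ of
$\Exp[(1-q_1)zX]\,f[X-(1-q_2)/z]$. Then $\eta_0P_\la=\xi_\la P_\la$ and
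$P_\la^\vee=P_\la$ \cite[VI.4]{Mac}, \cite{Sh}.
\item[(M2)] $P_\la[\frac1{t-1}]=P_\la[\frac1{1-t}]\prod_{s\in\la}(-\chi_s)\neq0$.
This compares the two extreme coefficients in \cite[VI (6.17)]{Mac}.
\item[(M3)] $\Exp[\frac{1-t}{1-q}XZ]=\sum_\la b_\la P_\la[X]P_\la[Z]$, where
$b_\la^{-1}=\langle P_\la,P_\la\rangle_{q,t}$ \cite[VI (4.13)]{Mac}.
\end{enumerate}

\section{Currents of the quantum toroidal \texorpdfstring{$\gl(1)$}{gl(1)} algebra}
\label{sec:alg}

Let $\Lambda_r$ be the ring of functions symmetric in each of the alphabets
$X_1,\dots,X_r$, and let $L_0$ be its degree operator. Homogeneous operators
extend to the completion $\widehat\Lambda_r$ by degree. Inductions on $r$ start
from $\Lambda_0=\K$, where everything is trivial. Put
\[
 X=X_1+\dots+X_r,\qquad Y_\al=X_\al+(1-q_3)(X_1+\dots+X_{\al-1}).
\]
The substitution $\tau_\al[E]$ adds $E$ to $X_\al$ and fixes the other $X_\be$.
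The substitution $\bar\tau_\al[E]$ adds $E$ to $Y_\al$ and fixes the other
$Y_\be$; that is, it adds $E$ to $X_\al$ and $(q_3-1)q_3^{\be-\al-1}E$ to each
$X_\be$ with $\be>\al$. Define
\begin{align*}
 x(z)=\sum_kx_kz^{-k}&=\sum_{\al=1}^r u_\al\Exp[(1-q_1)zY_\al]\;
 \tau_\al[-(1-q_2)/z],\\
 y(z)=\sum_ky_kz^{-k}&=\sum_{\al=1}^r u_\al^{-1}\Exp[-(1-q_1)q_3^{1-\al}zX_\al]\;
 \bar\tau_\al[(1-q_2)q_3^{\al}/z],\\
 p_1=p_1[X],\qquad
 \p_k&=k\sum_{\al=1}^rq_3^{(\al-1)k}\frac{\p}{\p p_k[X_\al]},\qquad \p=\p_1 .
\end{align*}
The modes $x_k$ and $y_k$ lower the degree by $k$, and $\p p_1[Y_\al]=1$ for every
$\al$. In the horizontal representation of \cite{BCS}, with $\gamma=q_3^{1/2}$,
one has $x_k^+=x_k$, $x_k^-=\gamma^{-rk}y_k$, and
$a_k=-\frac1k\gamma^{-rk/2}(1-q_2^k)(1-q_3^k)\p_k$ for $k>0$.

\begin{lemma}
We have
\begin{gather}
 [x_k,p_1]=-(1-q_2)x_{k-1},\qquad [\p,x_k]=(1-q_1)x_{k+1},\qquad
 [\p,y_k]=-(1-q_1)y_{k+1},\label{eq:comm}\\
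 [x_0,y_0]=0,\qquad [y_0,[x_0,O]]=mm^\vee O\quad\text{for }O=p_1\text{ and }O=\p.
 \label{eq:double}
\end{gather}
\end{lemma}

\begin{proof}
The relations \eqref{eq:comm} are read off from the definitions. For
\eqref{eq:double} we recall the standard computation of $[x(z),y(w)]$. Summands
with different indices commute. The two products of the $\al$-th summands equal
their normal-ordered product times $S(q_3^{1-\al}w/z)$, expanded at $w=0$ and at
$w=\infty$ respectively. The two expansions of $S(v)$ differ by
$\kappa(\delta(v)-\delta(v/q_3))$, where $\delta(v)=\sum_{n\in\mathbb Z}v^n$ and
$\kappa=m/(1-q_1q_2)$. At $w=q_3^{\al-1}z$ and $w=q_3^\al z$ the normal-ordered
product is $C_{\al-1}(z)$ and $C_\al(z)$, where
\[
 C_j(z)=\Exp[(1-q_1)(1-q_3)z(X_1+\dots+X_j)]
 \prod_{\be>j}\tau_\be[(q_3-1)q_3^{\be-j-1}(1-q_2)/z].
\]
The sum over $\al$ telescopes to $[x(z),y_0]=\kappa(C_0(z)-C_r(z))$. Hence
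$[x_0,y_0]=0$, $[x_{-1},y_0]=m^\vee(1-q_1)p_1$ and $[x_1,y_0]=m^\vee(1-q_2)\p$.
Now use \eqref{eq:comm}.
\end{proof}

We shall remove either the first or the last alphabet. A prime marks objects of
level $r-1$ in $X_2,\dots,X_r$ with weights $u_2,\dots,u_r$, and
$\bl'=(\la^{(2)},\dots,\la^{(r)})$. A circle marks objects of level $r-1$ in
$X_1,\dots,X_{r-1}$ with weights $u_1,\dots,u_{r-1}$. For instance
\begin{equation}\label{eq:split}
 x(z)=u_1\Omega(z)\,\tau_1[-(1-q_2)/z]+\frac{\Omega(z)}{\Omega(q_3z)}\,x'(z),
 \qquad \Omega(z)=\Exp[(1-q_1)zX_1].
\end{equation}

\section{Generalized Macdonald functions}\label{sec:gmp}

Call $\sum_\al\al\deg_{X_\al}$ the height of a monomial. Up to terms that lower
the height, $x_0$ equals $\sum_\al u_\al\eta_0|_{X_\al}$ and $y_0$ equals
$\sum_\al u_\al^{-1}\eta_0^\vee|_{X_\al}$. By (M1), $x_0$ has simple spectrum
$\{\xi_\bl\}$, with a basis of homogeneous eigenvectors
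\[
 P_\bl=\prod_\al P_{\la^{(\al)}}[X_\al]+\text{lower height}.
\]
These are the generalized Macdonald functions. Put
$\tP_\bl=P_\bl/\prod_\al P_{\la^{(\al)}}[\frac1{t-1}]$. As $y_0$ commutes with
$x_0$, it is diagonal in this basis, and the top height gives its eigenvalue:
\[
 x_0\tP_\bl=\xi_\bl\tP_\bl,\qquad y_0\tP_\bl=\xi_\bl^\vee\tP_\bl .
\]
By \eqref{eq:split}, the part of $\tP_\bl$ of highest degree in $X_2,\dots,X_r$
is an eigenvector of $u_1\eta_0|_{X_1}+x_0'$ with eigenvalue $\xi_\bl$. Therefore
\begin{equation}\label{eq:block}
 \tP_\bl=\tP_{\la^{(1)}}[X_1]\,\tP'_{\bl'}
 +\text{terms of lower degree in }X_2,\dots,X_r .
\end{equation}

\subsection{Adding and removing a box}

\begin{lemma}\label{lem:box}
If $\tP_\bnu$ occurs in $p_1\tP_\bl$ or in $\p\tP_\bl$, then $\bnu$ and $\bl$
differ by one box.
\end{lemma}

\begin{proof}
Write $\xi_\bl-\xi_\bnu=md$, where
$d=\sum_{s\in\bnu}\zeta_s-\sum_{s\in\bl}\zeta_s$. The corresponding matrix
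element of \eqref{eq:double} gives $dd^\vee=1$. The constant term of the Laurent
polynomial $dd^\vee$ is the number of boxes in the symmetric difference of
$\bnu$ and $\bl$.
\end{proof}

Consequently there are scalars $\hat c_\bl(s)$ and $\hat c^*_\bl(s)$, unknown for
now, such that the operators
\[
 e_k\tP_\bl=\sum_{s\in A(\bl)}\zeta_s^k\,\hat c_\bl(s)\tP_{\bl+s},\qquad
 f_k\tP_\bl=\sum_{s\in R(\bl)}\zeta_s^k\,\hat c^*_\bl(s)\tP_{\bl-s}
 \qquad(k\in\mathbb Z)
\]
satisfy $e_0=(t-1)p_1$ and $f_0=\frac{1-q}{q}\p$. Define the framing operator by
\[
 \nabla\tP_\bl=\prod_{s\in\bl}(-\zeta_s)\,\tP_\bl .
\]
We include the sign, as in \cite{GM}, so our $\nabla$ is
$(-1)^{L_0}\nabla(\bsu)$ in the notation of \cite{BCS}. Comparing eigenvalues,
\begin{equation}\label{eq:ef}
\begin{gathered}
 {[x_0,e_k]}=-me_{k+1},\qquad [x_0,f_k]=mf_{k+1},\qquad [y_0,f_k]=m^\vee f_{k-1},\\
 \nabla e_k=-e_{k+1}\nabla,\qquad f_k\nabla=-\nabla f_{k+1}.
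\end{gathered}
\end{equation}
Together with \eqref{eq:comm} at $k=0$, this gives
\begin{equation}\label{eq:modes}
 x_{-1}=q_1e_1,\qquad x_1=-qf_1,\qquad y_1=tf_{-1}.
\end{equation}

\subsection{Framing operator}

\begin{theorem}\label{thm:framing}
For every $F\in\Lambda_{r-1}^\circ$,
\begin{equation}\label{eq:peel}
 \nabla\Big(F\,\Exp\Big[\frac{vX_r}{1-q}\Big]\Big)
 =(\nabla^\circ F)\,\Exp\Big[-\frac{u_rvY_r}{1-q}\Big].
\end{equation}
By induction on $r$, it follows that
\begin{equation}\label{eq:conj}
 \nabla\Exp\Big[\sum_\al\frac{v_\al X_\al}{1-q}\Big]
 =\Exp\Big[-\sum_\al\frac{u_\al v_\al Y_\al}{1-q}\Big].
\end{equation}
\end{theorem}

Replacing $v_\al^k$ by $(-v_\al)^k$ in \eqref{eq:conj} and applying
$\gamma^{-L_0}$ gives Conjecture~3.1 of \cite{BCS}.

\begin{proof}
Put $w=u_rv$. Let $J,K\colon\Lambda^\circ_{r-1}\to\Lambda_r[[v]]$ be
multiplication by $\Exp[vX_r/(1-q)]$ and by $\Exp[-wY_r/(1-q)]$. We must show
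that $K=\nabla J(\nabla^\circ)^{-1}$. The definition of $x(z)$ gives
\begin{align*}
 x(z)J&=Jx^\circ(z)+u_r(1-v/z)\Exp[(1-q_1)zY_r]\,J,\\
 (1-w/z)\,x(z)K&=(1-q_3w/z)\,Kx^\circ(z)+u_r\Exp[(1-q_1)zY_r]\,K.
\end{align*}
Take constant terms in $z$. Since
$(1-q_1)p_1[Y_r]=q_1(e_0-q_3e_0^\circ)$, we obtain
\begin{align}
 (x_0+wq_1e_0)\,J&=J\,(x_0^\circ+u_r+q_3wq_1e_0^\circ),\label{eq:J}\\
 (x_0-wx_{-1})\,K&=K\,(x_0^\circ+u_r-q_3wx_{-1}^\circ).\label{eq:K}
\end{align}
By \eqref{eq:ef} and \eqref{eq:modes}, conjugation by $\nabla$ fixes $x_0$ and
sends $q_1e_0$ to $-x_{-1}$, and likewise at level $r-1$. So \eqref{eq:J} says
that $\nabla J(\nabla^\circ)^{-1}$ also solves \eqref{eq:K}.

At $v=0$, equation \eqref{eq:J} shows that $\tP^\circ_\bmu$ is an eigenvector of
$x_0$ with eigenvalue $\xi_{(\bmu,\varnothing)}$. Thus $\nabla$ restricts to
$\nabla^\circ$, and the two solutions agree at $v=0$. If they were different,
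their difference would have a lowest nonzero term $v^nD$, where $n>0$ and $D$
raises the degree by $n$. By \eqref{eq:K}, $x_0D=D(x_0^\circ+u_r)$. Then
$D\tP_\bmu^\circ$ lies in the $\xi_{(\bmu,\varnothing)}$-eigenspace, which is
contained in degree $|\bmu|$. Hence $D=0$, a contradiction.
\end{proof}

\subsection{Reproducing kernel}

Let $Z_1,\dots,Z_r$ be further alphabets. A superscript $R$ reverses the order of
a tuple.

\begin{proposition}\label{prop:kernel}
The series
\[
 \Pi=\Exp\Big[\frac{1-t}{1-q}\Big(\sum_{\al+\be=r+1}X_\al Z_\be
 +(1-q_3)\sum_{\al+\be\le r}X_\al Z_\be\Big)\Big]
\]
equals
$\sum_\bl\big(\prod_\al b_{\la^{(\al)}}\big)
P_\bl(X_\bullet|\bsu)\,P_{\bl^R}(Z_\bullet|\bsu^R)$.
\end{proposition}

\begin{proof}[Proof, as in {\cite[Lemma~4.1]{YCWZ}}]
The $\al$-th summand of $x(z)$, acting on $X_\bullet$, multiplies $\Pi$ by
\[
 u_\al\Exp\big[(1-q_1)zY_\al(X_\bullet)-(1-t)Y_{r+1-\al}(Z_\bullet)/z\big].
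\]
The $(r+1-\al)$-th summand of the current with weights $\bsu^R$, acting on
$Z_\bullet$, multiplies $\Pi$ by the same series with $z$ replaced by $t/z$. So
the two zero modes agree on $\Pi$. By simplicity of the spectrum, $\Pi$ is a
combination of the products $P_\bl P_{\bl^R}$. In bidegree $(n,n)$, keep the
terms of maximal total height $(r+1)n$. This replaces $\Pi$ by a product of $r$
ordinary kernels and $P_\bl P_{\bl^R}$ by its leading term. The coefficients are
then given by (M3).
\end{proof}

\section{GHT identity}\label{sec:GHT}

\subsection{Generalized Whittaker vectors}\label{sec:W}

Let $\bmu=(\mu^{(2)},\dots,\mu^{(r)})$ carry the weights $u_2,\dots,u_r$. With the
Nekrasov factor $\tN$ of Appendix~\ref{app}, put
\begin{equation}\label{eq:M}
 M_{\bl\bmu}=u_1^{|\bl|-|\bmu|}\,
 \frac{\prod_{\al\ge1,\,\be\ge2}\tN_{\la^{(\al)},\mu^{(\be)}}(u_\al/u_\be)}
 {\prod_{\al<\be}\tN_{\la^{(\al)},\la^{(\be)}}(u_\al/u_\be)\,
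  \prod_{\al\ge\be\ge2}\tN_{\mu^{(\al)},\mu^{(\be)}}(u_\al/u_\be)} .
\end{equation}
This vanishes unless $\bmu\subseteq\bl'$ (see Appendix~\ref{app}), and
$M_{\bl\bl'}=u_1^{|\la^{(1)}|}$. The generalized Whittaker vectors
$W_\bl\in\widehat\Lambda_r$ are given by $W=1$ at level zero and by
\begin{equation}\label{eq:W}
 W_\bl=\sum_{\bmu}M_{\bl\bmu}\,\Gamma_{\bl\bmu}\,W'_\bmu,\qquad
 \Gamma_{\bl\bmu}=\Exp\Big[-\frac{(\xi_\bl-q_3\xi_\bmu)X_1}{1-q}\Big].
\end{equation}
This is the normal-ordered form of the vertex operator that defines $W_\bl$ in
\cite{BCS}; see the first recursion formula of \cite[\S4.2.4]{BCS}. To match that
formula, reflect the factors with $\al\ge\be$ by
$\tN_{\la,\mu}(v)=\tN_{\mu,\la}(q_3/v)$. The monomials that distinguish $\tN$
from $N$ then cancel between numerator and denominator. We use nothing about
$W_\bl$ except \eqref{eq:W}.

\begin{proposition}\label{prop:W}
We have $W_\varnothing=\Exp[-\sum_\al u_\al Y_\al/(1-q)]$ and
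\begin{align}
 \p_kW_\bl&=-\frac{p_k[\xi_\bl]}{1-q^k}\,W_\bl&&(k>0),\label{eq:i}\\
 x_kW_\bl&=\sum_{s\in A(\bl)}\zeta_s^k\,c_\bl(s)\,W_{\bl+s}&&(k\ge0).\label{eq:ii}
\end{align}
\end{proposition}

\begin{proof}
We use induction on $r$. The formula for $W_\varnothing$ is immediate, and so is
\eqref{eq:i}, because $\p_k=k\,\p/\p p_k[X_1]+q_3^k\p'_k$.

For \eqref{eq:ii}, apply \eqref{eq:split} to \eqref{eq:W}. The first term of
\eqref{eq:split} multiplies $\Gamma_{\bl\bmu}$ by
$u_1\Omega(z)\CY_\bmu(z/q_3)/\CY_\bl(z)$, where the rational factor is expanded
at $z=\infty$. Appendix~\ref{app} proves the partial fraction expansion
\begin{equation}\label{eq:pf}
 u_1M_{\bl\bmu}\frac{\CY_\bmu(z/q_3)}{\CY_\bl(z)}
 =\sum_{s\in A(\bl)}\frac{c_\bl(s)M_{\bl+s,\bmu}}{1-\zeta_s/z}
 -\sum_{s\in R(\bmu)}\frac{c_{\bmu-s}(s)M_{\bl,\bmu-s}}{1-\zeta_s/z}.
\end{equation}
For $k\ge0$, the coefficient of $z^{-k}$ in $\Omega(z)/(1-\zeta/z)$ is
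$\zeta^k\Omega(\zeta)$. Moreover
\[
 \Gamma_{\bl+s,\bmu}=\Omega(\zeta_s)\Gamma_{\bl\bmu},\qquad
 \Gamma_{\bl,\bmu+s}=\Gamma_{\bl\bmu}/\Omega(q_3\zeta_s).
\]
So the first sum in \eqref{eq:pf} produces the right side of \eqref{eq:ii}. After
shifting $\bmu$, the second sum produces
\begin{equation}\label{eq:extra}
 -\sum_\bmu\sum_{s\in A(\bmu)}\zeta_s^k\,c_\bmu(s)M_{\bl\bmu}\,
 \Omega(\zeta_s)\Gamma_{\bl,\bmu+s}W'_{\bmu+s}.
\end{equation}
The series $\Omega(z)/\Omega(q_3z)$ has no negative powers of $z$. Hence the
second term of \eqref{eq:split} involves only modes $x'_l$ with $l\ge k$, and by
induction it sends $W'_\bmu$ to
\[
 \sum_{s\in A(\bmu)}\zeta_s^k\,c_\bmu(s)\,
 \frac{\Omega(\zeta_s)}{\Omega(q_3\zeta_s)}\,W'_{\bmu+s}.
\]
Its total contribution cancels \eqref{eq:extra}.
\end{proof}

\subsection{The operator \texorpdfstring{$\V$}{V}}

Let $T_a$ be multiplication by $\Exp[aX/(1-q)]$. Let $\tau$ add
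$q_3^{\al-1}/(1-t)$ to each $X_\al$; equivalently, it adds $1/(1-t)$ to each
$Y_\al$. Put
\[
 \V=\nabla\Phi\nabla\colon\Lambda_r\to\widehat\Lambda_r,\qquad
 \Phi=T_1\,q_1^{L_0}\,\tau .
\]
This is the operator $\V(\bsu)$ of \cite{BCS}, with the signs $(-1)^k$ of its two
exponentials moved into $\nabla$. Each factor is injective, and so $\V$ is
injective.

\begin{proposition}\label{prop:V}
We have $x_k\V=\V e_k$ for $k\ge0$, and
$y_k\V=\V f_k-\delta_{k,1}(q_3+\dots+q_3^r)\V$ for $k>0$.
\end{proposition}

\begin{proof}
The definition of $x(z)$ gives
\begin{equation}\label{eq:T}
 x(z)T_a=(1-a/z)T_ax(z),\qquad \tau x(z)=(1-q_1z)x(z)\tau,\qquad
 q_1^{L_0}x(z)=x(q_1z)q_1^{L_0}.
\end{equation}
Hence $\Phi x(z)=-q_1z\,x(q_1z)\Phi$, that is,
$x_{k+1}\Phi=-q_1^k\Phi x_k$. Also
$f_0\Phi=q_1\Phi(f_0+q_3+\dots+q_3^r)$. Using \eqref{eq:ef} and \eqref{eq:modes}
we find
\begin{align*}
 x_0\V&=-\nabla\Phi e_1\nabla=\V e_0,\\
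 y_1\V&=-t\nabla f_0\Phi\nabla=\V f_1-(q_3+\dots+q_3^r)\V,\\
 (1-q)\p\V&=\nabla x_1\Phi\nabla=-\V x_0 .
\end{align*}
By the last line, any relation $O\V=\V\tilde O$ implies
$(1-q)[\p,O]\V=-\V[x_0,\tilde O]$. In view of \eqref{eq:comm} and \eqref{eq:ef},
this takes us from $k$ to $k+1$ in both families.
\end{proof}

\subsection{The identity and the Pieri rules}

\begin{theorem}\label{thm:GHT}
For every $r$ and every $\bl$,
\[
 \V\tP_\bl=W_\bl,\qquad
 (t-1)\,p_1\tP_\bl=\sum_{s\in A(\bl)}c_\bl(s)\,\tP_{\bl+s}.
\]
\end{theorem}

\begin{proof}
We first show, by induction on $|\bl|$, that $W_\bl=n_\bl\V\tP_\bl$ for some
scalar $n_\bl$. For the empty tuple, $\V1=\nabla\Exp[X/(1-q)]=W_\varnothing$ by
\eqref{eq:conj}. Suppose the claim holds for $\bl$. Apply $x_k$ for all $k\ge0$,
and use \eqref{eq:ii} and Proposition~\ref{prop:V}. Since the $\zeta_s$ are
distinct, a Vandermonde determinant separates the terms:
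\begin{equation}\label{eq:vdm}
 c_\bl(s)W_{\bl+s}=n_\bl\,\hat c_\bl(s)\,\V\tP_{\bl+s}\qquad(s\in A(\bl)).
\end{equation}
As $c_\bl(s)\ne0$, the claim holds for $\bl+s$.

We next show that $n_\bl=1$, assuming the theorem at level $r-1$. Let $\pi$ be
the substitution $X_1=0$. By \eqref{eq:block} and homogeneity, $\pi\tP_\bl$ is
$\tP'_{\bl'}$ if $\la^{(1)}=\varnothing$ and is zero otherwise. Hence
$\pi\nabla=\nabla'\pi$. Apply $\pi$ to $n_\bl\V\tP_\bl=W_\bl$, substitute
$W'_\bmu=\V'\tP'_\bmu$ in \eqref{eq:W}, and cancel the injective operator
$\nabla'T_1'q_1^{L_0}$. This leaves
\[
 n_\bl\,\pi\tau\nabla\tP_\bl
 =\sum_{\bmu\subseteq\bl'}M_{\bl\bmu}\,\tau'\nabla'\tP'_\bmu .
\]
Compare the parts of degree $|\bl'|$. On the right we get
$u_1^{|\la^{(1)}|}\nabla'\tP'_{\bl'}$. On the left, \eqref{eq:block} and (M2) give
\[
 n_\bl\prod_{s\in\la^{(1)}}(-u_1\chi_s)\;
 \tP_{\la^{(1)}}\Big[\frac1{1-t}\Big]\,\nabla'\tP'_{\bl'}
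 =n_\bl\,u_1^{|\la^{(1)}|}\nabla'\tP'_{\bl'} .
\]
So $n_\bl=1$. Finally, \eqref{eq:vdm} and the injectivity of $\V$ give
$\hat c_\bl(s)=c_\bl(s)$.
\end{proof}

\begin{corollary}\label{cor:dual}
We have $\frac{1-q}{q}\,\p\tP_\bl=\sum_{s\in R(\bl)}c_\bl^*(s)\tP_{\bl-s}$ and
\begin{equation}\label{eq:iii}
 y_kW_\bl=\sum_{s\in R(\bl)}\zeta_s^k\,c^*_\bl(s)W_{\bl-s}
 -\delta_{k,1}(q_3+\dots+q_3^r)W_\bl\qquad(k>0).
\end{equation}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:V} and Theorem~\ref{thm:GHT}, both formulas hold with
$\hat c^*$ in place of $c^*$. Consider first $r=1$ and $u_1=1$. Then
$W_\la=\Exp[-\xi_\la X/(1-q)]$ and
$y(z)W_\la=\CY_\la(z/q_3)\Omega(z)^{-1}W_\la$. The function $\CY_\la(z/q_3)$
differs from $\sum_{s\in R(\la)}r^*_\la(s)/(1-\chi_s/z)$ by a combination of $1$
and $z^{-1}$. Thus $y_2W_\la=\sum_s\chi_s^2\,r^*_\la(s)W_{\la-s}$, and
$\hat c^*_\la(s)=r^*_\la(s)$.

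For general $r$, we have $\p\Pi=\frac{1-t}{1-q}\,p_1[Z_1+\dots+Z_r]\,\Pi$. Expand
$\Pi$ by Proposition~\ref{prop:kernel} and use the Pieri rule with reversed
colours. For $s$ of colour $\al$, this shows that $\hat c_\bl^*(s)$ is
$\prod_{\be<\al}\Psi_{\la^{(\be)}}(\zeta_s/u_\be)$ times a factor that depends
only on $\la^{(\al)}$ and $s$, and not on $r$. By the case $r=1$, that factor is
$r^*_{\la^{(\al)}}(s)$.
\end{proof}

Equations \eqref{eq:i}, \eqref{eq:ii} and \eqref{eq:iii} are the relations
(i)--(iii) stated with the GHT identity in \cite[\S4.2.3]{BCS}. To recover the
Pieri rules in the monic normalization, let $\psi_\la(s)$ and $\psi^*_\la(s)$ be
the coefficients of $P_{\la+s}$ in $p_1P_\la$ and of $P_{\la-s}$ in $\p P_\la$.
The rescaling from $\tP_\bl$ to $P_\bl$ is a product over colours, so comparison
with $r=1$ gives
\begin{align*}
 p_1P_\bl&=\sum_\al\sum_{s\in A(\la^{(\al)})}\psi_{\la^{(\al)}}(s)
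 \prod_{\be>\al}\Psi_{\la^{(\be)}}(u_\al\chi_s/u_\be)\,P_{\bl+s},\\
 \p P_\bl&=\sum_\al\sum_{s\in R(\la^{(\al)})}\psi^*_{\la^{(\al)}}(s)
 \prod_{\be<\al}\Psi_{\la^{(\be)}}(u_\al\chi_s/u_\be)\,P_{\bl-s}.
\end{align*}

\paragraph{Example.}
Take $r=2$, $\bl=(\varnothing,[1])$ and $Q=u_1/u_2$. Then
$P_\bl=p_1[X_2]+\frac{1-q_3}{1-Q}p_1[X_1]$, so the constant term of $\V\tP_\bl$
is $u_2\big(q_3+\frac{1-q_3}{1-Q}\big)$. The two terms of \eqref{eq:W} have
constant terms $u_1\frac{1-q_3}{1-Q}$ and $u_2$. Both totals equal
$u_2(1-q_3Q)/(1-Q)$.

\subsection{Five-term relation}

Let $\Delta(b)\tP_\bl=\prod_{s\in\bl}(1-b\zeta_s)\,\tP_\bl$. The following is the
theorem of \cite[\S4.3]{BCS}, written with our sign convention for $\nabla$.

\begin{theorem}\label{thm:five}
$\nabla T_{ab}^{-1}\nabla^{-1}=\Delta(b)\,T_a^{-1}\Delta(b)^{-1}\,T_a$.
\end{theorem}

\begin{proof}
Put $U_1=\nabla T_{ab}^{-1}\nabla^{-1}$ and
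$U_2=\Delta(b)T_a^{-1}\Delta(b)^{-1}$. By \eqref{eq:T} and \eqref{eq:modes},
$T_a^{-1}x_0T_a=x_0-aq_1e_1$. Conjugation by $\nabla$ sends $e_1$ to $-e_2$, and
conjugation by $\Delta(b)$ sends it to $e_1-be_2$. Hence
\[
 U_1x_0U_1^{-1}=x_0+abq_1e_2,\qquad U_2x_0U_2^{-1}=x_0-aq_1e_1+abq_1e_2 .
\]
Since $T_{ab}$ commutes with $e_0$, the operator $U_1$ commutes with $e_1$.
Therefore $U_1T_a^{-1}$ and $U_2$ conjugate $x_0$ to the same operator. So
$U_2^{-1}U_1T_a^{-1}$ commutes with $x_0$ and is diagonal in the basis $\tP_\bl$.
It is also of the form $1+{}$terms that raise the degree. Hence it equals $1$.
\end{proof}

\section{Discussion}

The GHT identity uses only the case $v_1=\dots=v_r=1$ of \eqref{eq:conj}. The
general case costs nothing more, because \eqref{eq:peel} treats one alphabet at a
time. It also makes unconditional the evaluation formulas that are deduced from
the conjecture in \cite[\S\S3.4, 4.3]{BCS}. Genericity of the weights is used
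throughout, both for the simplicity of the spectrum and in Lemma~\ref{lem:box}.
Like \cite{BCS}, we do not treat the resonant case
$u_\al/u_\be\in q_1^{\mathbb Z}q_2^{\mathbb Z}$.

\appendix
\section{Nekrasov factor}\label{app}

Define
\[
 \tN_{\la,\mu}(v)=\prod_{s\in\la}\Big(1-\frac{q_3}{v\chi_s}\Big)
 \prod_{s\in\mu}\CY_\la(\chi_s/v).
\]
From $\CY_\la(z)=(1-1/z)\prod_{s\in\la}S(\chi_s/z)$ and $S(z)=S(q_3/z)$ we get
$\tN_{\la,\mu}(v)=\tN_{\mu,\la}(q_3/v)$ and
\begin{equation}\label{eq:var}
 \frac{\tN_{\la+s,\mu}(v)}{\tN_{\la,\mu}(v)}=\CY_\mu(v\chi_s/q_3),\qquad
 \frac{\tN_{\la,\mu+s}(v)}{\tN_{\la,\mu}(v)}=\CY_\la(\chi_s/v).
\end{equation}
The standard arm--leg formula \cite[Theorem~2.11]{NY} states that
$N_{\la,\mu}(v):=\tN_{\la,\mu}(v)\prod_{s\in\la}(-v\chi_s/q_3)$ equals
\begin{equation}\label{eq:armleg}
 \prod_{(i,j)\in\la}\big(1-vq_1^{\la_j^T-i+1}q_2^{j-\mu_i}\big)
 \prod_{(i,j)\in\mu}\big(1-vq_1^{i-\mu_j^T}q_2^{\la_i-j+1}\big).
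\end{equation}
Thus $\tN_{\la,\mu}$ is a Laurent polynomial and $\tN_{\mu,\mu}(1)\neq0$. If
$\mu\not\subseteq\la$, take the last $i$ with $\mu_i>\la_i$, and $j=\la_i+1$.
Then $\mu_j^T=i$, so $\tN_{\la,\mu}(1)=0$. This proves that $M_{\bl\bmu}$ is well
defined and vanishes unless $\bmu\subseteq\bl'$.

\begin{proof}[Proof of \eqref{eq:pf}]
Give $\bmu$ independent weights $w_2,\dots,w_r$ wherever it occurs in
\eqref{eq:M} and \eqref{eq:pf}. By \eqref{eq:armleg}, every term of \eqref{eq:pf}
is regular at $w_\be=u_\be$, so it suffices to treat generic $w_\be$. The left
side of \eqref{eq:pf} vanishes at $z=0$ and is finite at $z=\infty$. Its poles are
simple and lie at $\zeta_s$ for $s\in A(\bl)$ and $s\in R(\bmu)$. It remains to
compare residues there.

Write $M_{\bl\bmu}=u_1^{|\bl|-|\bmu|}\mathcal N_{\bl\bmu}/(D^<_\bl D^\ge_\bmu)$
for the three products in \eqref{eq:M}. If $s\in A(\bl)$ has colour $\al$, then
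\eqref{eq:var} gives
$\mathcal N_{\bl+s,\bmu}/\mathcal N_{\bl\bmu}=\CY_\bmu(\zeta_s/q_3)$ and
\[
 \frac{D^<_{\bl+s}}{D^<_\bl}
 =\prod_{\be<\al}\CY_{\la^{(\be)}}\Big(\frac{\zeta_s}{u_\be}\Big)
  \prod_{\be>\al}\CY_{\la^{(\be)}}\Big(\frac{\zeta_s}{q_3u_\be}\Big)
 =c_\bl(s)\Big/\Res_{z=\zeta_s}\frac1{z\CY_\bl(z)} .
\]
If $s\in R(\bmu)$ has colour $\al$, then
$\mathcal N_{\bl\bmu}/\mathcal N_{\bl,\bmu-s}=\CY_\bl(\zeta_s)$. Writing
$\mu=\mu^{(\al)}$, the diagonal factor of $D^\ge$ changes by
\[
 \frac{\tN_{\mu,\mu}(1)}{\tN_{\mu-s,\mu-s}(1)}
 =\lim_{v\to1}\CY_{\mu-s}(\chi_s/v)\,\CY_\mu(v\chi_s/q_3)
 =-\frac{r^*_\mu(s)}{r_{\mu-s}(s)},
\]
and therefore
\begin{align*}
 \frac{D^\ge_\bmu}{D^\ge_{\bmu-s}}
 &=-\frac{r^*_\mu(s)}{r_{\mu-s}(s)}
 \prod_{2\le\be<\al}\CY_{\mu^{(\be)}}\Big(\frac{\zeta_s}{q_3w_\be}\Big)
 \prod_{\be>\al}\CY_{\mu^{(\be)}}\Big(\frac{\zeta_s}{w_\be}\Big)\\
 &=-\frac1{c_{\bmu-s}(s)}\Res_{z=\zeta_s}\frac{\CY_\bmu(z/q_3)}{z}.
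\end{align*}
Hence the left side of \eqref{eq:pf}, divided by $z$, has residue
$c_\bl(s)M_{\bl+s,\bmu}$ in the first case and $-c_{\bmu-s}(s)M_{\bl,\bmu-s}$ in
the second, as required.
\end{proof}

\end{document}
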